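\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mg}[1]{\mathcal{M}_{#1}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
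\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\title{The integral Chow ring of $\mg{3,n}$ for $n=1,\dots,11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give presentations of the integral Chow rings of the moduli stacks of smooth genus three curves with $n$ marked points for $1\le n\le 11$, and of their integral tautological rings for every $n\geq1$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Contents}
Write $\la=\la_1$ for the first Chern class of the Hodge bundle on $\mg{3,n}$, write $\psi_i$ for the cotangent classes, and put $\theta_i=\psi_i^2-3\la\psi_i$. The \emph{integral tautological ring} $\mathcal R(\mg{3,n})$ is the subring of $\CH(\mg{3,n})$ generated by all the $\la$, $\kappa$ and $\psi$ classes.

\begin{theorem}\label{main}
Let $A_n$ be the quotient of $\Z[\la,\psi_1,\dots,\psi_n]$ by the relations below. The indices $i,j,k,l,m$ run over distinct markings, and a relation is imposed when $n$ is at least the number in its label.
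\[
\begin{array}{cl}
\mathrm{(1a)}&252\la^2\\
\mathrm{(1b)}&168(\theta_i-\la^2)\\
\mathrm{(1c)}&\la(2\theta_i-63\la\psi_i+55\la^2)\\[3pt]
\mathrm{(2a)}&7(\theta_i-\theta_j)\\
\mathrm{(2b)}&2\psi_i\psi_j-5\la(\psi_i+\psi_j)-5(\theta_i+\theta_j)\\
\mathrm{(2c)}&42\theta_i(\psi_j-5\psi_i)\\[3pt]
\mathrm{(3a)}&\psi_i\psi_j+\psi_i\psi_k-\psi_j\psi_k-5\la\psi_i-5\theta_i\\
\mathrm{(3b)}&84\psi_i\psi_j\psi_k\\
\mathrm{(3c)}&36\la^2(\psi_i+\psi_j+\psi_k-2\la)\\[3pt]
\mathrm{(4a)}&12\psi_i\psi_j\psi_k\\
\mathrm{(4b)}&21\theta_i(\psi_i+\psi_j-\psi_k-\psi_l)\\[3pt]
\mathrm{(5)}&7\theta_i(\psi_i+\psi_j+\psi_k+\psi_l+\psi_m-6\la)\\[3pt]
\mathrm{(9)}&\la^4
\end{array}
\]
Then over a field of characteristic zero:
\begin{enumerate}[label=(\alph*)]
\item $\CH(\mg{3,n})=A_n$ for $n=1,\dots,11$;
\item $\mathcal R(\mg{3,n})=A_n$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

The proof also determines the individual groups.

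\begin{corollary}\label{groups}
Let $1\le n\le 11$. Then
\[
\CH^2(\mg{3,n})\cong\Z^n\oplus\Z/252\oplus\Z/168\oplus(\Z/7)^{n-1}.
\]
The groups of higher codimension are as follows, where a list $m_1,m_2,\dots$ stands for $\Z/m_1\oplus\Z/m_2\oplus\cdots$.
\[
\begin{array}{|c|l|l|}
\hline
n&\CH^3&\CH^d,\ d\geq4\\ \hline
1&504,504,84&504,504,84\\
2&504,504,84,42,7&504,504,84,42,7\\
3&168,84,42,42,14&84,84,42,42,14\\
4&168,12,6,6,6&12,12,6,6,6\\
5&84,6,3,3,3&6,3,3,3,3\\
6,7,8&84,2&2\\
9,10,11&84,2&0\\ \hline
\end{array}
\]
\end{corollary}

Section \ref{strata} finds generators, and Section \ref{small} treats one and two markings. Section \ref{aside} proves a patching lemma for higher Chow groups, which Section \ref{large} uses to pass from two markings to any number. The automorphisms that we need are listed in Appendix \ref{aut}. For $n\geq12$ we do not decide whether the Chow ring is larger than $A_n$.

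\subsection{History}
The study of Chow rings of moduli spaces of curves goes back to Mumford \cite{Mum83}. With rational coefficients, genus three was first treated by Faber \cite{Fab90}, and Canning and Larson \cite{CL26} showed that the rational Chow ring of $\mg{3,n}$ is tautological for $n\le11$. That ring vanishes above degree two.

Integral coefficients are available through the equivariant theory of \cite{EG98}. In genus three, Di Lorenzo, Fulghesu and Vistoli \cite{DLFV21} computed the ring of the non-hyperelliptic locus of $\mg3$, and Pernice \cite{Per23} computed that of $\overline{\mathcal M}_3$ with $6$ inverted. The integral Chow ring of $\mg3$ was still an open problem in the survey \cite{HL26}, and was recently determined over $\mathbb C$ by E.~Bishop \cite{EB26}. For pointed hyperelliptic curves, Landi \cite{Lan24}, building on \cite{Per22}, obtained complete answers for one and two markings and partial ones for up to $2g+3$. As far as we know, the integral Chow ring of $\mg{g,n}$ had not been computed for any $g\geq3$ and $n\geq1$.

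\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
genus&markings on smooth curves&reference\\ \hline
$1$&$n=1$;\ $n=2$;\ $3\le n\le10$&\cite{EG98}; \cite{Inc21}; \cite{MB23}\\ \hline
$2$&$n=0$;\ $n=1,2$ (in part, $n\le7$)&\cite{Vis98}; \cite{Per22,Lan24}\\ \hline
$3$&$n=0$&\cite{EB26}\\
&$1\le n\le11$&Theorem \ref{main}\\ \hline
\end{tabular}
\end{center}

\subsection{The patching problem}
The stack $\mg{3,n}$ is the union of an open locus of plane quartics and a divisor of hyperelliptic curves. Excision produces generators from this decomposition, but it does not show when a list of relations is complete.

We prove completeness in two ways. The first is restriction to the gerbes $B\mu_m$ given by curves with automorphisms, as M.~Bishop \cite{MB23} does in genus one. Combined with a computation on the bielliptic locus, it detects all the torsion when $n\le2$, and everything of degree at least four for any $n$. It cannot settle degrees two and three in general, since these groups have torsion even when $n\geq9$ and there are no automorphisms. There we use first higher Chow groups, which were brought into this subject by E.~Larson \cite{Lar21}. We never compute them. Instead we compare two localization sequences in which they are the same.

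\subsection{Conventions}
The base field has characteristic zero and Chow groups are integral. We write $\E$ for the Hodge bundle, $\la_j=c_j(\E)$, $L_i$ for the $i$-th cotangent line, and $\cC^n$ for the $n$-th fiber power of the universal curve over $\mg3$. Projective bundles parametrize quotients. The hyperelliptic divisor is $h:\cH_n\to\mg{3,n}$, and $\cQ_n$ is its complement. Working ``at $p$'' means tensoring with $\Z_{(p)}$.

We use the following classical facts. The group $\Pic(\mg{3,n})$ is free on $\la,\psi_1,\dots,\psi_n$ \cite{AC87,FV20}. In $\Pic(\mg3)$ we have $\kappa_1=12\la$ and $[\cH_0]=9\la$ \cite{HM98}.

\section{Quartics and hyperelliptic curves}\label{strata}

Both strata are described by linear systems of curves through points, in the manner of \cite{CL22,CL26}. One lemma controls the linear conditions in both cases.

\begin{lemma}\label{indep}
Let $C$ be an integral projective Gorenstein curve of arithmetic genus three, $M$ a line bundle of degree $16$, and $\Gamma\subset C$ a finite subscheme. Then $H^0(M)\to H^0(M|_\Gamma)$ is surjective in each of the following cases:
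\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ has length at most $11$;
\item the singularities of $C$ are two nodes, and $\Gamma$ consists of their first infinitesimal neighborhoods and at most seven smooth points.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $\chi(I_\Gamma M)\geq3>\chi(\omega_C)$. A nonzero map $I_\Gamma M\to\omega_C$ would be injective, so there is none, and $H^1(I_\Gamma M)=0$ by duality. In case (b), $I_\Gamma M$ is the pushforward of a line bundle of degree at least $16-8-7$ on the normalization, which has genus one.
\end{proof}

\subsection{Plane quartics}
Let $\cX_n$ be the stack of rank three bundles $\E$ with $n$ line bundle quotients $L_i$, that is, of planes with $n$ points. Then
\[
\CH(\cX_n)=\Z[\la_1,\la_2,\la_3,\psi_1,\dots,\psi_n]/(\psi_i^3-\la_1\psi_i^2+\la_2\psi_i-\la_3).
\]
The locus where the $i$-th and $j$-th points coincide has class
\[
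Z_{ij}=\psi_i^2+\psi_i\psi_j+\psi_j^2-\la(\psi_i+\psi_j)+\la_2 .
\]
The canonical map gives a morphism $\mg{3,n}\to\cX_n$.

\begin{definition}
Let $\cU_n\subseteq\cX_n$ be the open substack where $\Sym^4\E\to\bigoplus L_i^{4}$ is surjective. Let $\cV_n$ be the complement of the zero section in the kernel of this map twisted by $\det\E^{-1}$.
\end{definition}

By adjunction, a smooth quartic defined by a section of $\Sym^4\E\otimes\det\E^{-1}$ has Hodge bundle $\E$, and this presents $\cQ_0$ (see \cite{DLFV21}). So by Lemma \ref{indep}, for $n\le11$ the stack $\cQ_n$ is the open substack of $\cV_n$ where the quartic is smooth. In particular $\CH(\cX_n)\to\CH(\cQ_n)$ is surjective.

The canonical image of the universal curve, taken as a cycle, is a divisor in $\mathbb P(\E)$ over all of $\mg3$. It is cut out by a nowhere vanishing section $F$ of $\Sym^4\E\otimes N$, for a line bundle $N$. Put
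\[
s_1=\la,\qquad s_2=\la^2-\la_2,\qquad s_3=\la^3-2\la\la_2+\la_3,\quad\dots
\]
for the coefficients of $1/c(\E^\vee)$. Pushing forward from $\mathbb P(\E)$ gives $\kappa_j=4s_j+c_1(N)s_{j-1}$ on $\mg3$. Taking $j=1$ and then $j=2$,
\begin{equation}\label{kappa}
c_1(N)=8\la,\qquad\kappa_2=12\la^2-4\la_2 .
\end{equation}
Over $\cQ_0$ we have $N=\det\E^{-1}$. Since $[\cH_0]=9\la$, it follows that $N=\det\E^{-1}(\cH_0)$.

\subsection{Hyperelliptic curves}
Over $\cY_0=B\mathrm{PGL}_2\times B\mathbb G_m$ there are a universal conic $P$ and a line bundle $\mathcal N$. Put $\mu=c_1(\mathcal N)$ and $\cL=T_P^{2}\otimes\mathcal N^{-1}$. Then $\cH_0$ is the stack of smooth double covers $y^2=f$ with $f$ a section of $\cL^2$ \cite{AV04}.

Let $\cY_n$ be the $n$-th fiber power of $P$. On it, let $\tau_i$ be the class of $T_P$ at the $i$-th point and $z_{ij}$ the class of a diagonal. The stack $\cY_1$ classifies a connected solvable group of rank two, and $\cY_n\to\cY_1$ is an iterated $\mathbb P^1$-bundle. Therefore, for $n\geq1$,
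\begin{equation}\label{chy}
\CH(\cY_n)=\Z[\mu,\tau_1,z_{12},\dots,z_{1n}]/(z_{1j}^2-\tau_1z_{1j}).
\end{equation}
By the seesaw principle and the self-intersection formula,
\begin{equation}\label{zlin}
2z_{ij}=\tau_i+\tau_j,\qquad z_{ij}+z_{ik}-z_{jk}=\tau_i,\qquad z_{ij}^2=\tau_iz_{ij}=\tau_jz_{ij}.
\end{equation}
The pullback of $z_{ij}$ to $\cH_n$ is the class of the locus where $p_i$ and $p_j$ are conjugate.

Now let $\mathcal S$ be the total space of $\cL$. Consider the curves $y^2+f_1y+f_2=0$ in $\mathcal S$, where $f_r$ is a section of $\cL^r$. The fiber power $\mathcal S^n$ over $\cY_0$ is a vector bundle over $\cY_n$. Let $\cU_n'\subseteq\mathcal S^n$ be the open substack where the $n$ points impose independent conditions on $(f_1,f_2)$. Let $\cV_n'\to\cU_n'$ be the affine bundle of curves through the points. The sections $f_1y+f_2$ form the space $H^0(C,\cL^2)$, and $\cL^2$ has degree $16$ on $C$. By Lemma \ref{indep} and completing the square, for $n\le11$ the locus of smooth curves in $\cV'_n$ is a vector bundle over $\cH_n$. So $\CH(\cY_n)\to\CH(\cH_n)$ is surjective.

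The next relations are those of \cite{Lan24}, written in our generators.

\begin{lemma}\label{hyp}
In $\CH(\cH_n)$ we have
\begin{gather*}
28\mu=0,\qquad\la=-3\mu,\qquad\mu=9\la,\qquad\tau_i=\psi_i+9\la,\\
z_{ij}z_{ik}=0,\qquad z_{ij}(\tau_i+\tau_k)=0,\qquad z_{ij}z_{kl}=-\tau_iz_{ij}.
\end{gather*}
The locus where $p_i$ is a Weierstrass point has class $W_i=2\psi_i+9\la$, and $W_i(W_i+\psi_i)=0$.
\end{lemma}

\begin{proof}
The discriminant of a binary octic is irreducible of degree $14$, so the singular curves form a divisor of class $-28\mu$. The dualizing sheaf is the pullback of $T_P\otimes\mathcal N^{-1}$. This gives $\psi_i=\tau_i-\mu$ and $\la=-3\mu$, hence $9\la=\mu$. The Weierstrass locus is $y=0$, of class $2\tau_i-\mu$. It is \'etale over the base, so its normal bundle has class $-\psi_i$. Three distinct points cannot lie in one fiber of a double cover, so $z_{ij}z_{ik}=0$. The other two identities follow from this and \eqref{zlin}.
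\end{proof}

\subsection{Generators}
\begin{lemma}\label{Z}
In $\CH(\mg{3,n})$ we have $h_*z_{ij}=Z_{ij}$, and for each $i$,
\begin{equation}\label{lambdas}
\la_2=81\la^2-7\theta_i,\qquad\la_3=-6\psi_i\theta_i+2\la\theta_i+87\la^2\psi_i .
\end{equation}
\end{lemma}

\begin{proof}
We use the degeneracy locus description of hyperelliptic curves \cite{Mum83,HM98}. On $\cC^2$, with diagonal $\Delta$, the bundle $\omega|_{p_1+p_2}$ has Chern roots $\psi_1$ and $\psi_2-\Delta$. The map $\E\to\omega|_{p_1+p_2}$ fails to be surjective exactly on the graph $G$ of the hyperelliptic involution, which is irreducible of codimension two. By the Thom--Porteous formula,
\[
m[G]=Z_{12}+(\la-4\psi_1)\Delta
\]
for some $m\geq1$. Pushing forward to $\cC^1$ gives $9m\la=9\la$, so $m=1$. Removing $\Delta$ proves the first claim.

Restricting to $\Delta$ instead gives
\[
7\psi_1^2-3\la\psi_1+\la_2=h_*W_1=9\la(2\psi_1+9\la),
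\]
which is the formula for $\la_2$. Finally $\la_3=\psi_i^3-\la\psi_i^2+\la_2\psi_i$.
\end{proof}

\begin{proposition}\label{gen}
The ring $\mathcal R(\mg{3,n})$ is generated by $\la,\psi_1,\dots,\psi_n$ for all $n\geq1$. It equals $\CH(\mg{3,n})$ for $n\le11$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{lambdas} and the formula for $\kappa_j$. Let $n\le11$. Then $\mathcal R(\mg{3,n})$ surjects onto $\CH(\cQ_n)$. By Lemma \ref{hyp} and \eqref{zlin}, $\CH(\cH_n)$ is generated as a module over $\mathcal R(\mg{3,n})$ by $1$ and the $z_{ij}$. These push forward to $9\la$ and $Z_{ij}$, so excision gives the second claim.
\end{proof}

\section{The $\mg{3,1}$ and $\mg{3,2}$ cases}\label{small}

\subsection{Relations}
\begin{proposition}\label{firstrels}
The relations \textup{(1a)--(3a)} hold in $\CH(\mg{3,n})$.
\end{proposition}

\begin{proof}
Pushing forward $28\la=0$ from $\cH_n$ gives (1a). Multiply the formula for $\la_2$ on $\mg{3,1}$ by $\psi_1$ and push it to $\mg3$. By \eqref{kappa} the result is $24\la_2+492\la^2=0$. Substituting for $\la_2$ and using (1a) gives (1b). Relation (2a) is immediate from \eqref{lambdas}. Relations (2b) and (3a) are the pushforwards of the two linear identities in \eqref{zlin}.

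Pushing forward $W_i(W_i+\psi_i)=0$ gives
\[
54\la\theta_i+567\la^2\psi_i+729\la^3=0,
\]
which is $27$ times (1c) modulo (1a). Next, if $D$ is an effective divisor of degree five supported on the markings, then $\E$ is a subbundle of $\omega|_D$, so $c_3(\omega|_D-\E)=0$. For $D=5p_i$ this reads
\[
0=225\psi_i^3-85\la\psi_i^2+15s_2\psi_i-s_3=336\psi_i\theta_i+574\la\theta_i+483\la^2\psi_i+161\la^3 ,
\]
which is $35$ times (1c) modulo (1a) and (1b). As $27$ and $35$ are coprime, (1c) holds.

Since $504\theta_i=0$, it is enough to check (2c) at $2$ and at $3$. At both primes $\theta_i=\theta$ is independent of $i$. At $2$ we have $8\theta=0$, and (1c) shows that $\la^2\psi_i$ is independent of $i$. Comparing the formulas for $\la_3$ gives $6\theta(\psi_i-\psi_j)=0$, which is equivalent to (2c). At $3$, put $q=\psi_j-5\psi_i$. Then (2b) says $\psi_iq=\frac52\la q$, whence
\begin{equation}\label{thetaq}
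\theta q=-\tfrac54\la^2q .
\end{equation}
The difference of the relations for $D=4p_i+p_j$ and $D=5p_i$ is
\[
0=q(35\psi_i^2-10\la\psi_i+s_2)=q(42\theta+95\la\psi_i-80\la^2)=105\la^2q .
\]
With \eqref{thetaq}, this gives (2c).
\end{proof}

\subsection{Bielliptic curves}
The gerbes of Appendix \ref{aut} will miss one class of order two in each degree $d\geq3$. We detect it on a family.

\begin{proposition}\label{biell}
Let $r\geq2$. At $2$, we have $4\la\psi_1^r\neq0$ in $\CH(\mg{3,n})$ for $n=1,2$, and $2\la\psi_1^r\neq0$ for $n=3,4$.
\end{proposition}

\begin{proof}
Let $\cB$ be the stack of tuples $(E,o,\eta,f)$. Here $(E,o)$ is an elliptic curve, $\eta$ is a line bundle of degree two, and $f$ is a section of $\eta^2\otimes\omega_E^{-2}$ with four distinct zeros, one of which is $o$. The double cover branched along $f$ has genus three, and its canonical bundle is the pullback of $\eta$. Marking the point over $o$ gives a map $\cB\to\mg{3,1}$. With $\pi$ the projection from $E$, put $e=c_1(\pi_*\omega_E)$ and $v=c_1(\pi_*\eta)$. Then $\la=e+v$, and $\psi:=\psi_1=c_1(o^*\eta)$.

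\emph{Step 1: the Picard group.} Write $\eta\cong\cO(o+o')$ on fibers. The triples $(E,o,\eta)$ form the stack $\mathcal E\times B\mathbb G_m$, where $\mathcal E$ is the universal elliptic curve. Let $\delta$ be the class of the divisor $o'=o$. Since $\Pic(\mg{1,2})=\Z/12\cdot e$ \cite{Inc21}, we have $\Pic(\mathcal E)=\Z/12\cdot e\oplus\Z\delta$. From $c_1(\eta)=[o]+[o']+(\psi+e-\delta)$ we get
\[
v=2\psi+e-\delta,\qquad\pi_*c_1(\eta)^2=2v .
\]
So $e,v,\psi$ generate $\Pic(\mathcal E\times B\mathbb G_m)$, subject only to $12e=0$.

The stack $\cB$ is open in the bundle of sections of $M=\eta^2\otimes\omega_E^{-2}(-o)$, and its complement is the union of two irreducible divisors. The first is $df(o)=0$, of class $2\psi-e$. The second is the discriminant of the degree three linear system $|M|$. It is the birational image of the zero locus of the first jet of a section, so its class is
\[
\pi_*\bigl(c_1(M)(c_1(M)+e)\bigr)=8v-10e-4\psi .
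\]
Hence $\Pic(\cB)=\langle e,v,\psi\rangle/(12e,\ 2\psi-e,\ 8v)$.

\emph{Step 2: the Chow ring.} Let $\overline\cB$ be the stack of tuples $(E,o,o',\operatorname{div}f)$. The derivative $df(o)$ identifies $\cB$ with the complement of the zero section of a line bundle of class $\pm(2\psi-e)$ over $\overline\cB\times B\mathbb G_m$. Thus
\[
\CH(\cB)=\CH(\overline\cB)[\psi]/(2\psi-e),\qquad\Pic(\overline\cB)=\Z/12\cdot e\oplus\Z/8\cdot v .
\]
Suppose that $4\la\psi^r=0$ at $2$. Then there are $\alpha_j\in\CH^j(\overline\cB)_{(2)}$, zero for $j>r$, with $4\la\psi^r=(2\psi-e)\sum_j\alpha_j\psi^{r-j}$. Comparing coefficients gives
\[
\alpha_0=0,\qquad2\alpha_1=4\la,\qquad2\alpha_2=e\alpha_1,\qquad2\alpha_3=e\alpha_2 .
\]
So $e^2\alpha_1=4\alpha_3$, and $\alpha_1-2\la$ lies in the subgroup generated by $6e$ and $4v$.

The curves $y^4=x^3+x$ and $y^2=x^8+1$ of Appendix \ref{aut} carry actions of $\mu_8$ whose involutions are bielliptic. They give two maps $B\mu_8\to\cB$, which descend to maps $B\mu_4\to\overline\cB$. Along each of these, $e=2\psi$ restricts to a generator, so $\CH(B\mu_4)=\Z[e]/(4e)$. The class $\la$ restricts to $0$ along the first map and to $3e$ along the second. The equation $e^2\alpha_1=4\alpha_3$ forces both restrictions of $\alpha_1$ to vanish. But $6e$ and $4v$ have equal restrictions along the two maps, so those of $\alpha_1$ differ by $6e\neq0$. This contradiction shows that $4\la\psi^r\neq0$ on $\cB$ at $2$.

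\emph{Step 3: more markings.} Marking further branch points gives finite \'etale covers of $\cB$ which map to $\mg{3,n}$. The degree is $3$ for $n=2$ and $6$ for $n=3,4$. In each case the class in the statement pushes forward to $12\la\psi^r$, which is nonzero at $2$.
\end{proof}

\subsection{The rings}
We write $(\la;\psi_1,\dots,\psi_n)_m$ for the evaluation, in $\Z/m$, of homogeneous polynomials at the given values. The evaluations listed in Appendix \ref{aut} factor through $\CH(\mg{3,n})$. In all of them $\psi_1$ is a unit.

\begin{lemma}\label{deg2}
For $n\geq1$, the group $A_n^2$ is the direct sum of $\Z^n$ and of cyclic groups of orders $252$, $168$ and $7$, generated by $\la^2$, $\theta_1-\la^2$ and $\theta_j-\theta_1$ for $j\geq2$. At primes other than $2$, $3$ and $7$ we have $A_n^3=0$.
\end{lemma}

\begin{proof}
The quadratic forms have the basis $\la^2,\theta_i,\la\psi_i,\psi_i\psi_j$. The relations (2b) and (3a) are integer combinations of those with $i=1$. There are $\binom n2$ of the latter, and modulo $\la^2$ and the $\theta_i$ they are part of a basis. This proves the first claim. At an odd prime, (2b) shows that $A_n^2$ is spanned by $\la^2$, the $\theta_i$ and the $\la\psi_i$. So $A_n^3$ lies in the ideal $(\la^2,\theta_1,\dots,\theta_n)$, which is killed by $504$.
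\end{proof}

\begin{theorem}\label{n12}
For $n=1,2$ the map $A_n\to\CH(\mg{3,n})$ is an isomorphism.
\end{theorem}

\begin{proof}
Only injectivity remains, and it is known in degrees $0$ and $1$. The identities derived below use only (1a)--(2c), and we will use them again for larger $n$.

\emph{Degree two.} The class $\psi_1+\Delta$ on $\cC^2$ restricts to zero on $\Delta$. Multiplying by it and pushing forward therefore defines a map $\CH^2(\mg{3,2})\to\Pic(\mg3)$. This map sends $\la\psi_1$ to $4\la$ and $\la\psi_2$ to $20\la$. By symmetry $\la\psi_1$ and $\la\psi_2$ are independent, so the kernel in degree two is torsion. The torsion of Lemma \ref{deg2} is detected by $(0;1)_8$ and $(1;1)_4$ at $2$, by $(0;1)_3$ and $(7;1)_9$ at $3$, and by $(0;1,2)_7$, $(0;1,4)_7$ and $(6;1,1)_7$ at $7$.

We now treat degrees $d\geq3$, one prime at a time. Put $a=\la^3$.

\emph{The prime $7$.} In these degrees everything is killed by $7$. Put $y_i=\psi_i+\la$. Up to units, (1c) and (2b) become
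\[
\la y_i(y_i+2\la)\qquad\text{and}\qquad y_i^2+y_iy_j+y_j^2+2\la(y_i+y_j).
\]
Therefore
\begin{equation}\label{at7}
\la y_i^2=-2\la^2y_i,\qquad\la y_iy_j=0 .
\end{equation}
So $\la A_2^{d-1}$ is spanned by $\la^d,\la^{d-1}y_1,\la^{d-1}y_2$. The curve $y^2=x^7+1$ gives the evaluations $\la=1$, $(y_1,y_2)=(0,0),(-2,0),(0,-2)$, which detect these classes. The quotient $A_2^d/\la A_2^{d-1}$ is spanned by $\psi_1^d$ and $\psi_1^{d-1}\psi_2$, which are detected by $(0;1,2)_7$ and $(0;1,4)_7$. Thus $A_2^d\cong(\Z/7)^5$ injects. In the same way $A_1^d\cong(\Z/7)^3$ injects.

\emph{The prime $3$.} Here $\theta_i=\theta$ and $9\la^2=0$, and $\epsilon=\theta-\la^2$ satisfies $3\epsilon=0$. Put $u_i=\la^2\psi_i$. The relations (2b), (1c), \eqref{thetaq} and (2c) give in turn
\begin{equation}\label{at3}
\begin{gathered}
\psi_i\psi_j=5\theta+\tfrac52\la(\psi_i+\psi_j),\qquad\la\theta=4a,\\
\epsilon(\psi_i+\psi_j)=0,\qquad3(u_i+u_j)=0 .
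\end{gathered}
\end{equation}
So $A_2^3$ is generated by $a$, $u_1$, $\epsilon\psi_1$ and $u_1+u_2$, of orders dividing $9,9,3,3$. The first three generate $A_1^3$. The evaluation $(0;1,2)_3$ detects $\epsilon\psi_1$ and kills the other generators. Those are detected by $(1;4,8)_9$, $(1;8,4)_9$ and $(1;1,1)_3$.

Modulo $\psi_1$ we have $\theta=a=0$. For any $n$, \eqref{at3} then shows that $A_n/(\psi_1)$ vanishes in degree four. So $A_n^d=\psi_1^{d-3}A_n^3$ for $d\geq3$, and the same evaluations prove injectivity in all these degrees.

\emph{The prime $2$.} Here $\theta_i=\theta$, $4\la^2=8\theta=0$ and $\la_2=\la^2+\theta$. Put $b=\la\la_2$ and $w_i=\theta\psi_i$. By (2c) we have $2w_i=2w_j$, and we write $2w$ for this class. From (1c), and from (2b) multiplied by $\psi_i$, we obtain
\begin{equation}\label{at2}
\begin{gathered}
\la^2\psi_i=-a-2b,\qquad\la\psi_i^2=3b,\qquad\la\psi_i\psi_j=-b,\\
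\psi_i^3=w_i+b,\qquad\psi_i^2\psi_j=w_j-3b,\\
\la_2\psi_i=w_i-a-2b,\qquad\la_3=2w+4b-a .
\end{gathered}
\end{equation}
So $A_2^3$ is generated by $a,b,w_1,w_2-w_1$, of orders dividing $4,8,8,2$, and the first three generate $A_1^3$. All four vanish modulo $\psi_1$, so again $A_n^d=\psi_1^{d-3}A_n^3$. The generators take the following values.
\[
\begin{array}{c|cccc}
&a&b&w_1&w_2-w_1\\ \hline
(1;1,1)_4&1&3&2&0\\
(0;1,5)_8&0&0&1&4\\
(6;1,1)_8&0&2&7&0\\
(2;1,3)_4&0&2&3&2
\end{array}
\]
The common kernel is generated by $4b$. Finally $4b\psi_1^{d-3}=4\la\psi_1^{d-1}$ is nonzero in the Chow ring by Proposition \ref{biell}.
\end{proof}

From now on \eqref{lambdas} defines elements $\la_2,\la_3$ of $A_n$. More generally, by Theorem \ref{n12}, \emph{every relation pulled back from $\mg{3,1}$ or $\mg{3,2}$ is a consequence of \textup{(1a)--(2c)}}.

\begin{note}
We have not used the presentation of $\CH(\mg3)$ in \cite{EB26}, so it provides a check. Its quadratic relations $252\la^2$ and $24\la_2-12\la^2$ pull back to (1a) and, up to sign and modulo (1a), to (1b). Modulo these, its cubic relations $8\la\la_2+80\la^3$ and $28\la_3+28\la^3$ pull back to $-28$ and $28$ times (1c).
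\end{note}

\section{Aside: patching with higher Chow groups}\label{aside}

For a smooth scheme $X$, the higher Chow group $\CH^q(X,j)$ is the motivic cohomology group $H^{2q-j}(X,\Z(q))$ \cite{MVW06}. These groups are homotopy invariant, and they do not change when a closed subset of codimension greater than $q$ is removed. For $D\subseteq X$ closed, let $\CH^q_D(X)$ be the Chow group of cycles on $D$ that have codimension $q$ in $X$. It is the motivic cohomology group $H^{2q}_D(X,\Z(q))$, so it is contravariant for maps of pairs. All of this extends to quotient stacks by approximation \cite{EG98}.

\begin{lemma}\label{patch}
Let $f:M\to X$ be a map of quotient stacks, induced by an equivariant map of smooth schemes. Let $D\subseteq X$ be closed with complement $U$, and let $h:H\to M$ be a smooth divisor with complement $V$. Suppose that $f(V)\subseteq U$ and that $\CH^q(U,j)\to\CH^q(V,j)$ is bijective for $j=0,1$. Then
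\[
\CH^q_D(X)\longrightarrow\CH^q(X)\oplus\CH^{q-1}(H)\xrightarrow{\ f^*-h_*\ }\CH^q(M)\longrightarrow0
\]
is exact. The first map is given by pushforward and by pullback with supports.
\end{lemma}

\begin{proof}
Pullback gives a map of localization sequences
\[
\begin{array}{ccccccccc}
\CH^q(U,1)&\to&\CH^q_D(X)&\to&\CH^q(X)&\to&\CH^q(U)&\to&0\\
\downarrow\cong&&\downarrow&&\downarrow&&\downarrow\cong\\
\CH^q(V,1)&\to&\CH^{q-1}(H)&\to&\CH^q(M)&\to&\CH^q(V)&\to&0.
\end{array}
\]
Surjectivity is clear. Suppose that $f^*\alpha=h_*\beta$. Then $\alpha$ vanishes on $U$, so it lifts to some $\gamma\in\CH^q_D(X)$. The image of $\gamma$ in $\CH^{q-1}(H)$ differs from $\beta$ by the boundary of a class in $\CH^q(V,1)$. Lift that class to $\CH^q(U,1)$ and correct $\gamma$ by its boundary. Then $\gamma$ maps to $(\alpha,\beta)$.
\end{proof}

\section{The $\mg{3,n}$ case for $n\geq3$}\label{large}

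\subsection{Relations from lines}\label{lines}
We need a stack that contains both the hyperelliptic curves and the singular quartics. For $n=0$, stacks with this property appear in \cite{Per23,EB26}.

\begin{definition}
For $n\le7$, let $\Mt_n$ be obtained by gluing $\mg{3,n}$ and $\cV_n$ along $\cQ_n$. Let $\Sigma_n=\Mt_n\setminus\mg{3,n}$ be the locus of singular quartics.
\end{definition}

Framing $\E$ exhibits $\Mt_n$ as the quotient of a smooth scheme by $\mathrm{GL}_3$. The scheme is separated, because the equation of the quartic, as a section of $\Sym^4\E\otimes\det\E^{-1}$, has a pole along $\cH_n$. The divisor $\cH_n$ is closed in $\Mt_n$, with complement $\cV_n$. There is a map $\Mt_n\to\cX_n$, and $F$ extends to a nowhere vanishing section of $\Sym^4\E\otimes N$ with $N=\det\E^{-1}(\cH_n)$. The stack $\Mt_n$ is open in the $n$-th fiber power of the curve over $\Mt_0$, so the forgetful maps are flat.

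Quartics that are the union of a line and a cubic have codimension three. The components of this locus in $\Mt_n$ are indexed by the set $J$ of markings that lie on the line. We have $|J|\le5$, since six collinear points impose dependent conditions. For a set $I$ of $k\le5$ markings, let $\Lambda_I$ be the sum of the components with $J\supseteq I$. These cycles span the same group as the components.

\begin{lemma}\label{Lambda}
The class of $\Lambda_I$ in $\CH^3(\Mt_n)$ is a polynomial in the $\la_j$, the $\psi_i$ with $i\in I$, and $c_1(N)$. Let $R_k$ be the result of substituting $8\la$ for $c_1(N)$. Write $m_1,m_2,m_{11},\dots$ for the monomial symmetric functions of the $\psi_i$ with $i\in I$. Then
\begin{align*}
R_3&=m_3-4m_{21}-2m_{111}-17\la m_2+34\la m_{11}+(80\la^2-5\la_2)m_1\\
&\qquad-64\la^3-56\la\la_2-13\la_3,\\
R_4&=m_{111}-m_{21}+\la m_2+10\la m_{11}-(9\la^2+3\la_2)m_1+8\la^3-4\la\la_2-4\la_3,\\
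R_5&=m_{111}-\la m_{11}+(\la^2-\la_2)m_1-\la^3+2\la\la_2-\la_3 .
\end{align*}
In particular the $R_k$ vanish on $\mg{3,n}$.
\end{lemma}

\begin{proof}
Over $\Mt_n$, consider the $\mathbb P^2$-bundle of line subbundles $S\subset\E$, that is, of lines $\ell$ in the plane. Put $s=c_1(S)$ and $Q=\E/S$. Let $G_I$ be the zero scheme of $S\to\bigoplus_{i\in I}L_i$.

Where $\ell$ is not contained in the curve, $S$ cuts out a finite flat divisor on the curve. There $G_I$ is open in a fiber product of copies of this divisor and of the curve, so it is flat over the stack of pairs (curve, line). The locus where $\ell$ is contained in the curve has codimension five. It follows that $G_I$ has codimension $k$, and that its non-hyperelliptic part is schematically dense.

On that part, the binary quartic $F|_\ell$ vanishes at $k$ disjoint sections. By density it is divisible on all of $G_I$ by the $k$ corresponding linear forms. The quotient is a section of the rank $5-k$ bundle
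\[
\Sym^{4-k}Q\otimes M,\qquad M=N\otimes\bigotimes_{i\in I}(\det Q\otimes L_i^{-1}).
\]
Its zero scheme is defined by $F|_\ell=0$ and $p_i\in\ell$ for $i\in I$. Over the smooth stack of pairs with $F|_\ell=0$, it is open in a fiber product of copies of $\ell$ and of the curve. So it is generically reduced of the expected dimension, and it pushes forward to $\Lambda_I$. Hence $\Lambda_I$ is the pushforward of
\[
c_{5-k}(\Sym^{4-k}Q\otimes M)\prod_{i\in I}(\psi_i-s).
\]

After the substitution, $c_1(M)=(k+8)\la-ks-m_1$. The class $s^j\prod(\psi_i-s)$ pushes forward to $(-1)^jc_{k+j-2}$, where $c=\prod(1+\psi_i)/c(\E)$. We obtain
\begin{align*}
R_5&=c_3,\qquad R_4=4c_3+(12\la-m_1)c_2,\\
R_3&=13c_3+(81\la-7m_1)c_2+(\la_2+132\la^2-23\la m_1+m_1^2)c_1 .
\end{align*}
These expand to the stated polynomials.
\end{proof}

Pushing forward the identities of Lemma \ref{hyp} gives two more relations on $\mg{3,n}$:
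\[
K_3=Z_{ij}(\psi_i+\psi_k+18\la),\qquad K_4=Z_{ij}(\psi_i+9\la)-Z_{kl}(\psi_k+9\la).
\]

\subsection{The rings $A_n$}
Let $B_n$ be the quotient of $\Z[\la,\psi_1,\dots,\psi_n]$ by (1a)--(3a).

\begin{proposition}\label{algebra}
Let $n\geq3$.
\begin{enumerate}[label=(\alph*)]
\item In $B_n$, the relations $K_3,K_4,R_3,R_4,R_5$, taken over all choices of markings, generate the same ideal as \textup{(3b)--(5)}.
\item All the relations of Theorem \ref{main} hold on $\mg{3,n}$, and $A_n^d\to\CH^d(\mg{3,n})$ is injective for $d\geq4$.
\item The groups $A_n^d$ for $d\geq3$ are those listed in Corollary \ref{groups}, the last row applying to all $n\geq9$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Lemma \ref{deg2} applies to $B_n$, so only the primes $7$, $3$ and $2$ matter. At each prime we impose the relations in order of the number of markings. We leave (9) aside until the end. Recall that $2Z_{ij}=9\la(\psi_i+\psi_j+18\la)$ in $B_n$. At odd primes, (3a) is a consequence of (2b).

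\medskip
\emph{The prime $7$.} The relations (3b), (4b) and (5) vanish. By \eqref{at7},
\[
K_3=\la(y_i+y_j+2\la)(y_i+y_k+2\la)=2\la^2(\psi_i+\psi_j+\psi_k-2\la),
\]
which is equivalent to (3c). Impose it, and first let $n=3$ and $d\geq3$. Then $\la A_3^{d-1}$ is spanned by the three classes $\la^{d-1}y_i$. They are detected by the permutations of $(6;1,1,3)_7$.

Modulo $\la$, differences of the relations (2b) show that $m_1\psi_i$ is independent of $i$. Multiplying (2b) by $m_1$ then gives $3m_1\psi_i^2=0$. So $A_3^d/\la A_3^{d-1}$ is spanned by $\psi_1^d$ and $\psi_1^{d-1}\psi_2$, which are detected by $(0;1,2,4)_7$ and $(0;1,4,2)_7$. Thus $A_3^d\cong(\Z/7)^5$ injects into the Chow group. In particular $R_3=0$ in $A_3$. The five evaluations also show that $y_i^2y_j=y_j^2y_k$.

Let $n\geq4$. The last identity shows that $y_i^2y_j$ is independent of $i$ and $j$, and (3c) gives $\la^2y_i=4a$. Now use \eqref{at7}, and multiply (2b) by $\psi_k$ and by $\psi_i$. We find that $x=\psi_i\psi_j\psi_k$ is independent of the indices, and that
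\begin{gather*}
\la^2\psi_i=3a,\qquad\la\psi_i^2=6a,\qquad\la\psi_i\psi_j=0,\\
\psi_i^2\psi_j=3x,\qquad\psi_i^3=5a+x,\qquad\la_3=4a+x .
\end{gather*}
Also $\la_2\equiv4\la^2$ modulo $7$. Substituting gives $K_4=0$, $R_4=-x$ and $R_5=2x$, while (4a) is $5x$. This proves (a) at $7$.

The averages of the first three and of the last two evaluations are symmetric functionals on $A_3^3$, with values $(a,x)=(1,4)$ and $(0,1)$. They extend to any $n$, because in degree three the relations (1a)--(2c) and (3c) involve at most three markings. So $a$ and $x$ are independent before (4a) is imposed, and $A_n^3=\Z/7\cdot a$. Finally $A_n^4$ is spanned by $\la^4$, and $9\la^4=\la^2\psi_1\psi_2=0$.

\medskip
\emph{The prime $3$.} Since $9B_n^3=0$ and $Z_{ij}$ is divisible by $9$, the relations $K_3$, $K_4$ and (3c) vanish. With three markings, \eqref{at3} gives $3u_i=\epsilon\psi_i=0$, and then
\begin{gather*}
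\la\psi_i^2=4a,\qquad\la\psi_i\psi_j=2a+u_i+u_j,\qquad\psi_i^3=3a+u_i,\qquad\psi_i^2\psi_j=6a+u_j,\\
\psi_i\psi_j\psi_k=a+u_i+u_j+u_k,\qquad\la\la_2=\la_3=-a,\qquad\la_2\psi_i=-u_i .
\end{gather*}
Substituting gives $R_3=3a$, which is also the value of (3b). Impose $3a=0$. Then $R_4$, (4a) and (4b) vanish, while $R_5$ and (5) both equal $\sum_{i\in I}u_i$. This proves (a) at $3$.

Consider the evaluations obtained from $(1;1,1,1,1,2)_3$. For $n=3,4$ they are jointly injective on the $\mathbb F_3$-space with basis $a,u_1,\dots,u_n$. For $n=5$ their common kernel is spanned by $\sum u_i$. As $A_n^d=\psi_1^{d-3}A_n^3$, the groups $A_n^d$ with $d\geq3$ inject, and they have ranks $4,5,5$ for $n=3,4,5$.

For $n\geq6$, (5) forces $u_i=0$. The average of the five evaluations on $A_5^3$ is symmetric and sends $a$ to $1$. It extends to any $n$, so $A_n^3=\Z/3\cdot a$. Also $A_n^4$ is spanned by $a\psi_1=\la u_1=0$.

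\medskip
\emph{The prime $2$.} Multiplying (3a) by $\la$ and by $\psi_i$ gives
\begin{equation}\label{triple}
2a=4b,\qquad\psi_i\psi_j\psi_k=w_i+w_j+w_k+2w+3b .
\end{equation}
Substituting \eqref{at2} and \eqref{triple} into the products of (2b) and (3a) with each variable gives nothing further. So $B_n^3$ is presented by the generators $a,b,w_i$ and the relations $8b=8w_i=0$, $2w_i=2w_j$, $2a=4b$. As before $B_n^d=\psi_1^{d-3}B_n^3$.

We have $Z_{ij}=\psi_i\psi_j+2\la(\psi_i+\psi_j)+2\theta+\la_2$, and hence
\begin{gather*}
\la Z_{ij}=2a+2b,\qquad\psi_iZ_{ij}=w_i+w_j+2w-a-b,\\
\psi_kZ_{ij}=w_i+w_j+6w-a-3b .
\end{gather*}
Put $\bar w=\sum_{i\in I}w_i$. Then
\[
K_3=4w+4b,\qquad R_3=-14\bar w-30w-208b+28a=0 .
\]
The relation (3c) vanishes, and both (3b) and (4a) equal $K_3$. Impose $K_3$. Then
\[
K_4=w_i+w_j-w_k-w_l,\qquad R_4=\bar w+4b=K_4,
\]
and (4b) is $21K_4$. Impose $K_4$. For $n\geq5$ this makes all the $w_i$ equal, say to $w$, and
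\[
R_5=5\bar w+18w+38b=3(w+2b).
\]
The relation (5) equals $7w+6b=5R_5$. This proves (a) at $2$, and shows that (3b)--(5) hold on $\mg{3,n}$.

For $n=3,4$, the group $A_n^3$ is the direct sum of cyclic groups generated by
\[
b,\quad w_1-b,\quad a-2b,\quad w_2-w_1,\quad w_3-w_1,
\]
of orders $8,4,2,2,2$. We have $4\la b=4\la^2\la_2=0$ and $4w_1=4b$. Therefore
\[
4b\psi_1=4\la(w_1-a-2b)=0 .
\]
So for $d\geq4$ the group $A_n^d$ is a quotient of $A_n^3/(4b)$. On the latter we have the following values, where for $n=3$ the last marking is omitted.
\[
\begin{array}{c|ccccc}
&a&b&w_1&w_2-w_1&w_3-w_1\\ \hline
(1;1,1,1,1)_2&1&1&0&0&0\\
(0;1,1,1,1)_4&0&0&1&0&0\\
(2;1,1,3,3)_4&0&2&3&0&2\\
(2;1,3,1,3)_4&0&2&3&2&0\\
(2;1,3,3,1)_4&0&2&3&2&2
\end{array}
\]
The common kernel is generated by $2b$. The class $2b\psi_1^{d-3}=6\la\psi_1^{d-1}$ is nonzero in the Chow ring by Proposition \ref{biell}. So $A_n^d\cong(\Z/4)^2\oplus(\Z/2)^3$ injects.

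For $n\geq5$ we have $w=-2b$, so $A_n^3=\Z/4\cdot b\oplus\Z/2\cdot a$. Here
\[
(b-a)\psi_1=\la w=-2\la b=-6\psi_1(\la^2\psi_1)=6\psi_1(a+2b)=0 .
\]
So for $d\geq4$ the group $A_n^d$ is generated by $a\psi_1^{d-3}$ and has order at most two. The evaluation $(1;1,\dots,1)_2$ kills the relations (1a)--(5), and it is nonzero on this generator. For $n\le8$ it factors through the Chow ring, which proves injectivity.

\medskip
\emph{The relation \textup{(9)}.} Let $n\geq9$. We have shown that, before (9) is imposed, the degree four part of the ring is $\Z/2$, generated by any polynomial that is odd at $\la=\psi_i=1$. The line bundle $\cO(p_1+\dots+p_4-p_5-\dots-p_9)$ has degree $-1$, so its $R^1\pi_*$ is a bundle of rank three. Up to trivial summands, the class of this bundle is $\E^\vee-\sum_{i\le4}L_i^\vee$. Hence $c_4(\E-\sum_{i\le4}L_i)=0$ on $\mg{3,n}$. At $\la=\psi_i=1$ we have $\la_2=\la_3=95$. So modulo $2$ this class evaluates to the coefficient of $t^4$ in $(1+t)^3/(1+t)^4$, which is odd. Thus (9) holds, and $A_n^d=0$ for $d\geq4$.
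\end{proof}

\subsection{Singular curves}
It remains to prove injectivity in degrees two and three. We first describe the cycles supported on singular curves. Let $\Sigma_n'\subset\cV_n'$ be the locus where the curve is singular.

\begin{lemma}\label{sing}
Let $1\le n\le7$.
\begin{enumerate}[label=(\alph*)]
\item The cycle classes on $\Sigma_n$ of codimension at most three in $\cV_n$ are generated over $\CH(\cX_n)$ by the $\Lambda_I$ and by pullbacks of classes on $\Sigma_1$ along the forgetful maps.
\item The cycle classes on $\Sigma'_n$ of codimension at most two in $\cV'_n$ are generated over $\CH(\cY_n)$ by pullbacks of classes on $\Sigma'_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a). Call a singular curve \emph{mild} if its singularities consist of one node, one cusp, or two nodes. Mild curves are integral. The other singular curves form a closed locus of codimension three in $\cV_0$. We stratify $\Sigma_n$ into four pieces, each open in what is left after the previous ones are removed. By excision it is enough to find generators for each piece.

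\emph{Mild curves with one singular point $x$, which is not a marking.} Recording $x$ gives a proper bijective map onto this stratum. In characteristic zero such a map is surjective on Chow groups. Being singular at $x$ and passing through the markings are $n+3$ linear conditions, and they are independent by Lemma \ref{indep}(a). So the source is open in a vector bundle over an open substack of $\cX_{n+1}$. Its Chow ring is generated over $\CH(\cX_n)$ by classes pulled back from the corresponding space for $n=1$. Flat pullback commutes with proper pushforward, so the same holds for the stratum.

\emph{Curves with two nodes, neither of which is a marking.} By Lemma \ref{indep}(b), this stratum is open in a vector bundle over an open substack of the stack of planes with $n$ points and an unordered pair of distinct points. The latter stack is an iterated projective bundle over its analogue for $n=1$. So again the Chow groups are generated over $\CH(\cX_n)$ by pullbacks.

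\emph{Mild curves singular at some marking $p_i$.} For fixed $i$ there are $n+2$ linear conditions, independent by Lemma \ref{indep}(a). The Chow groups are therefore generated over $\CH(\cX_n)$ by the fundamental class, which is a pullback from $\Sigma_1$.

\emph{The other curves.} Only the components of codimension three matter, and each lies over a component of codimension three in $\cV_0$. If the general curve of that component is integral, then its preimage is irreducible and generically reduced, so it is a pullback. Otherwise the general curve is a line and a cubic, since the other non-integral quartics have larger codimension. These components are combinations of the $\Lambda_I$.

The proof of (b) is the same, with $\cY_n$ in place of $\cX_n$ and affine bundles over open substacks of $\mathcal S^n$ in place of vector bundles. The last piece does not contribute.
\end{proof}

\subsection{The case $3\le n\le7$}
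We will construct a left inverse to $A_n\to\CH(\mg{3,n})$ in degrees at most three. We start on the hyperelliptic divisor. The classes $\la_2,\la_3\in A_n$ make $A_n$ an algebra over $\CH(\cX_n)$.

\begin{lemma}\label{iota}
For $1\le n\le7$ there is a map $\iota:\CH^{\le2}(\cH_n)\to A_n$ of degree one with $\iota(1)=9\la$ and $\iota(z_{ij})=Z_{ij}$. In this range of degrees it is $\CH(\cX_n)$-linear and compatible with the forgetful maps.
\end{lemma}

\begin{proof}
We first define $\iota$ on $\CH^{\le2}(\cY_n)$. In $A_n$, write $\mu=9\la$ and $\tau_i=\psi_i+9\la$. Set
\[
\iota(1)=9\la,\qquad\iota(\mu)=9\la\mu,\qquad\iota(\tau_i)=9\la\tau_i,\qquad\iota(z_{ij})=Z_{ij}.
\]
By (2b) and (3a) this respects the linear relations in \eqref{zlin}, so it is well defined in degree one.

For $v\in\CH^1(\cY_n)$ put
\[
\beta(\mu,v)=\mu\,\iota(v),\qquad\beta(\tau_i,v)=\tau_i\,\iota(v),\qquad\beta(z_{ij},v)=r_{ij}(v)Z_{ij}.
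\]
Here $r_{ij}:\CH^1(\cY_n)\to A_n^1$ is the linear map
\[
\mu\mapsto\mu,\qquad\tau_k\mapsto\varepsilon_k\tau_i,\qquad z_{kl}\mapsto\tfrac12(\varepsilon_k+\varepsilon_l)\tau_i,
\]
where $\varepsilon_k=1$ for $k\in\{i,j\}$ and $\varepsilon_k=-1$ otherwise. The relation $\psi_iZ_{ij}=\psi_jZ_{ij}$ holds on $\mg{3,2}$, and hence in $A_n$. Together with $K_3$ and $K_4$, it shows that $\beta$ is symmetric on the generators $\mu,\tau_i,z_{ij}$. As $\beta$ is linear in $v$, it extends to a symmetric bilinear form on $\CH^1(\cY_n)$. This form kills $z_{1j}^2-\tau_1z_{1j}$, so by \eqref{chy} it defines $\iota$ in degree two. Note that $\iota(z_{ij}z_{ik})=0$.

The construction is compatible with the forgetful maps. For $n\le2$, under the isomorphism of Theorem \ref{n12}, $\iota$ is restriction to $\cH_n$ followed by $h_*$. So $\iota$ kills every relation that is pulled back from $\cH_1$ or $\cH_2$.

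Now we determine the kernel of $\CH^{\le2}(\cY_n)\to\CH^{\le2}(\cH_n)$. Take at most seven distinct points of a fiber of $\mathcal S\to\cY_0$, no three over the same point of $P$. They impose independent conditions: one prescribes $f_1$, of degree four, at no more than three points, and then $f_2$, of degree eight, at no more than seven. So $\mathcal S^n\setminus\cU'_n$ is the union of two kinds of loci, both irreducible of codimension two. In the first, two points coincide, and this is a pullback from $n=2$. In the second, three points lie over one point of $P$, and the class is $z_{ij}z_{ik}$.

By Lemma \ref{sing}(b), the rest of the kernel is spanned by $28\mu$, by the classes $28\mu v$, and by quadratic relations pulled back from $\cH_1$. We may take $v$ to be one of the generators, so all of these involve at most two markings. Hence $\iota$ descends to $\CH^{\le2}(\cH_n)$.

By construction $\iota$ commutes with multiplication by $\mu$ and $\tau_i$, hence by $\psi_i=\tau_i-\mu$. Since $28\la\,\iota(v)=0$ is a relation with at most two markings, it also commutes with $\la=-3\mu$. Linearity over $\CH(\cX_n)$ follows from \eqref{lambdas}.
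\end{proof}

\begin{proposition}\label{upto7}
For $n\le7$, the map $A_n\to\CH(\mg{3,n})$ is injective in degrees at most three.
\end{proposition}

\begin{proof}
Apply Lemma \ref{patch} to $f:\Mt_n\to\cX_n$, with $H=\cH_n$, $D=\cX_n\setminus\cU_n$ and $q\le3$. Its hypothesis holds because $\cV_n$ is the complement of the zero section in a vector bundle of rank $15-n\geq8$ over $\cU_n$.

At most seven distinct points impose independent conditions on quartics unless six of them are collinear \cite[Proposition 1]{EGH96}, and that happens in codimension four. So for $q\le3$ the groups $\CH^q_D(\cX_n)$ are generated over $\CH(\cX_n)$ by the classes of the diagonals. A diagonal pushes forward to $Z_{ij}$. Its pullback with supports is a multiple of $z_{ij}$, and the multiple can be computed for $n=2$. It is $1$, because $Z_{12}=h_*z_{12}$ has infinite order on $\mg{3,2}$ by Theorem \ref{n12}.

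Since $\iota$ is linear and $\iota(z_{ij})=Z_{ij}$, Lemma \ref{patch} yields a $\CH(\cX_n)$-linear map
\[
\rho:\CH^{\le3}(\Mt_n)\to A_n,\qquad\rho(f^*\alpha+h_*\gamma)=\alpha+\iota(\gamma).
\]
It is compatible with the forgetful maps. For $n=1$ it is restriction to $\mg{3,1}$, followed by the isomorphism of Theorem \ref{n12}. So $\rho$ kills all pullbacks of classes on $\Sigma_1$.

The normal bundle of $\cH_n$ has class $9\la$, so $\rho([\cH_n]^jf^*\alpha)=(9\la)^j\alpha$. As $c_1(N)=[\cH_n]-\la$, we get $\rho(\Lambda_I)=R_k$ with $k=|I|$. This vanishes in $A_n$, by Theorem \ref{n12} if $k\le2$ and by Proposition \ref{algebra} if $k\geq3$.

By Lemma \ref{sing}(a), $\rho$ therefore kills every class supported on $\Sigma_n$. It descends to $\CH^{\le3}(\mg{3,n})$, and is the required left inverse.
\end{proof}

\subsection{The case $n\geq8$}
A cubic monomial in cotangent and diagonal classes involves at most six markings. This lets us reduce to seven markings, using the projectors familiar from modified diagonals \cite{GS95}. The argument does not require the Chow ring of $\mg{3,n}$ to be tautological.

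\begin{proposition}\label{alln}
For every $n$, the map $A_n\to\CH(\mg{3,n})$ is injective in degrees at most three.
\end{proposition}

\begin{proof}
Let $\mathcal P=\Z[\la,\psi_i,D_{ij}]$, and map it to $\CH(\cC^n)$ by sending $D_{ij}$ to the diagonal $\Delta_{ij}$. For $1\le n\le7$ this map is surjective, by Proposition \ref{gen} and induction on $n$.

For $S\subseteq\{2,\dots,n\}$, let $r_S$ be pullback along the self-map of $\cC^n$ that replaces $p_k$ by $p_1$ for every $k\notin S$. It lifts to a ring endomorphism of $\mathcal P$, by substituting indices and setting $D_{11}=-\psi_1$. We have $r_Sr_T=r_{S\cap T}$. Put
\[
\Pi=\sum_{|S|\le6}\ \sum_{T\subseteq S}(-1)^{|S\setminus T|}r_T .
\]
By inclusion and exclusion, $r_S\Pi=\Pi r_S=r_S$ whenever $|S|\le6$. So $\Pi$ is the identity on $\mathcal P$ in degrees at most three. On $\CH(\cC^n)$, the image of $\Pi$ consists of sums of pullbacks from at most seven factors, so it lies in the image of $\mathcal P$.

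Let $\alpha\in\Z[\la,\psi_i]$ be homogeneous of degree at most three, and suppose that it vanishes on $\mg{3,n}$. By excision, $\alpha=\sum\Delta_{ij}\beta_{ij}$ in $\CH(\cC^n)$. Choose homogeneous $\beta'_{ij}\in\mathcal P$ mapping to $\Pi\beta_{ij}$, and set
\[
\gamma=\alpha-\sum D_{ij}\beta'_{ij}\in\mathcal P .
\]
Let $|S|\le6$. Since $r_S$ is a ring map and $r_S\Pi=r_S$, the polynomial $r_S\gamma$ vanishes in $\CH(\cC^n)$. It involves only the markings in $S\cup\{1\}$. The projection onto those factors has a section, so $r_S\gamma$ already vanishes on their product.

Setting all $D_{ij}=0$ in $r_S\gamma$ therefore gives a relation on a moduli stack with at most seven markings. By Proposition \ref{upto7}, it vanishes in $A_n$. Finally $\gamma=\Pi\gamma$ is an integer combination of the $r_S\gamma$, and setting all $D_{ij}=0$ in $\gamma$ gives $\alpha$. So $\alpha=0$ in $A_n$.
\end{proof}

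\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{groups}]
The cases $n=1,2$ are Theorem \ref{n12}. For $n\geq3$, the map $A_n\to\CH(\mg{3,n})$ is defined and injective by Propositions \ref{algebra} and \ref{alln}. By Proposition \ref{gen} its image is $\mathcal R(\mg{3,n})$, which is the whole Chow ring for $n\le11$. The groups were found in Lemma \ref{deg2}, in the proof of Theorem \ref{n12}, and in Proposition \ref{algebra}.
\end{proof}

\appendix
\section{Automorphisms of marked curves of genus three}\label{aut}

We may work over the algebraic closure, since the maps below are used only to show that classes are nonzero. Suppose that $\mu_m$ acts on a curve of genus three and fixes distinct points $p_1,\dots,p_n$. This gives a map $B\mu_m\to\mg{3,n}$, and hence a ring homomorphism
\[
\CH(\mg{3,n})\to\CH(B\mu_m)=\Z[t]/(mt).
\]
In positive degree it evaluates a polynomial at the weights of $\det\E$ and of the $L_i$. We may reorder or omit fixed points, pass to a subgroup of $\mu_m$, and multiply all the weights by a unit.

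\begin{proposition}
The following evaluations occur.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|l|}
\hline
\text{curve}&m&\text{weights of coordinates}&\text{gaps at }p_1&(\la;\psi_1,\psi_2,\dots)\\ \hline
x^3y+y^3z+z^3x=0&7&4,2,1&1,2,4&(0;1,2,4)\\
y^2=x^7+1&7&1,0&1,2,3&(6;1,1,3)\\
y^3=x^4+x&9&3,1&1,2,4&(7;1,2)\\
y^3=x^4+1&3&0,1&1,2,4&(1;1,1,1,1,2)\\
y^2=x^7+x&12&2,1&1,3,5&(9;1,5)\\
y^4=x^3+x&8&4,1&1,2,5&(0;1,5)\\
y^4=x^3+x&4&0,1&1,2,5&(0;1,1,1,1)\\
y^2=x^8+1&8&1,0&1,2,3&(6;1,1)\\
y^2=x^8+1&4&1,0&1,2,3&(2;1,1,3,3)\\
y^2=x^8+1&2&0,1&1,3,5&(1;1,1,1,1,1,1,1,1)\\ \hline
\end{array}
\]
\end{proposition}

\begin{proof}
The weight of $\psi_i$ is that of a local parameter at $p_i$. On the first curve the fixed points are the three coordinate points, with parameters $y/z$, $x/y$ and $z/x$. On the others, the parameter at a finite fixed point is whichever of $x$ and $y$ has weight one. At infinity the parameter is $x^3/y$ on the curves of the form $y^2=x^7+\cdots$, it is $x/y$ on the curves $y^3=x^4+\cdots$, it is $y/x$ on $y^4=x^3+x$, and it is $1/x$ on $y^2=x^8+1$.

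An eigenform that vanishes to order $r-1$ at $p_1$ has weight $r\psi_1$. So the weight of $\la$ is $\psi_1$ times the sum of the Weierstrass gaps at $p_1$.
\end{proof}

\end{document}
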